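# A Finite Reconstruction Theorem for Metric-Measure Spaces and Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gromov's Reconstruction Theorem recovers a metric-measure space from the laws of the distance matrices of $n$ random points, for all $n$ together. We prove that one value of $n$ is enough for every closed Riemannian manifold, and more generally for every compact finite-dimensional Alexandrov space, with its normalized volume and an arbitrary Lipschitz signal. The law of a single finite matrix characterizes such an object among all metric-measure fields and detects convergence to it. For an open dense set of metrics on a $d$-manifold, $n=2d+5$ suffices, although no bound in terms of $d$ holds for all metrics. For smooth fields the reconstruction is Hölder stable. If there are no symmetries, the Wasserstein distance between $n$-point laws agrees with the Gromov-Wasserstein distance up to constant factors.

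*Keywords:* Gromov reconstruction, distance matrices, functional data, Gromov-Wasserstein distance.

*2020 Mathematics Subject Classification:* 53C23, 51F30, 60B05, 60B10.

## 1. Introduction

### 1.1 Overview

A common way to describe a shape is to sample $n$ points and record the law of their distance matrix [27, 18]. If the shape carries a signal, one records the signal values as well. These laws can be compared without registering one shape to another. Their theoretical basis is Gromov's Reconstruction Theorem [11, §3½], which says that the whole sequence of laws is a complete invariant. Any computation, however, stops at a fixed $n$. This paper asks whether a fixed $n$ can retain all of the information, and whether it does so stably.

Anbouhi, Mio and Okutan [2] extended Gromov's theorem to signals on metric-measure spaces, which they call fields. They proved that Wasserstein distances between the $n$-point laws converge to the Gromov-Wasserstein distance $d_{GW,\infty}$ as $n\to\infty$, and proposed these laws as a basis for computation. Gadgil and Krishnapur [9] had obtained a bi-Lipschitz comparison for metric-measure spaces, also asymptotic in $n$. Neither result ensures that a fixed $n$ separates a given object from all others. In the reconstruction of manifolds from sampled distances [8], the sample likewise grows with the required accuracy.

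The results for fixed $n$ that we know of concern special geometries. Boutin and Kemper [3] treat generic Euclidean point clouds, Pebody, Radcliffe and Scott [29] treat finite planar sets, and Olver [26] uses joint invariants to recognize curves and surfaces in a given homogeneous space. The closest work on intrinsic distances is that of Mémoli and Needham [20]. For $n=2$, they give counterexamples to reconstruction and characterize round spheres among manifolds satisfying curvature conditions. Here the manifold is arbitrary, and no regularity is required of the space it is compared with.

### 1.2 Main Results

We use the terminology of [2]. Fix a Polish metric space $B$. A *field* is a Polish metric space $X$ with a 1-Lipschitz map $\pi\colon X\to B$. An *$mm$-field* $\mathcal X$ also carries a Borel probability measure $\mu$, which we always take to be fully supported. Metric-measure spaces are the case in which $B$ is a point. Distances in a domain are written $|xy|$, and manifolds are smooth and connected.

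The *augmented distance matrix* of a tuple is
$$F(x_1,\dots,x_n)=\big((|x_ix_j|)_{i,j},\,(\pi(x_i))_i\big).$$
Two such matrices are compared by
$$\rho\big((r,b),(r',b')\big)=\max\big\{\tfrac12\max_{i,j}|r_{ij}-r'_{ij}|,\ \max_i d_B(b_i,b'_i)\big\}.$$
Put $\mathcal D^n_{\mathcal X}=F_*\mu^n$, and let $\mathcal K^n_{\mathcal X}=F(X^n)$ be the $n$th curvature set.

We call $\mathcal X$ **$n$-determined** if, for every sequence of $mm$-fields $\mathcal Y_l$,
$$\mathcal D^n_{\mathcal Y_l}\to\mathcal D^n_{\mathcal X}\ \text{weakly}\quad\Longrightarrow\quad \mathcal D^m_{\mathcal Y_l}\to\mathcal D^m_{\mathcal X}\ \text{weakly for every } m .$$
Fields with the same $\mathcal D^m$ for all $m$ are isomorphic [2, Theorem 6.3]. Hence, if $\mathcal X$ is $n$-determined, then *every $mm$-field $\mathcal Y$ with $\mathcal D^n_{\mathcal Y}=\mathcal D^n_{\mathcal X}$ is isomorphic to $\mathcal X$*. For metric-measure spaces, convergence of all $\mathcal D^m$ is Gromov-Prokhorov convergence [10].

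**Finite Reconstruction.** Let $G$ denote the group of isometries $g$ of $X$ with $\pi\circ g=\pi$.

**Theorem 3.1.** *Let $\mathcal X$ be a compact $mm$-field whose measure is $G$-invariant. Suppose that $X$ is either a finite-dimensional Alexandrov space with $\mu$ absolutely continuous with respect to volume, or a subset of a Euclidean space. Then $\mathcal X$ is $n$-determined for some $n$.*

Alexandrov spaces here have curvature bounded below, and volume means Hausdorff measure. Normalized volume is always $G$-invariant. The theorem therefore covers every field on a closed Riemannian manifold or orbifold, or on a convex surface, with its normalized volume. Invariance cannot be omitted, even for analytic densities on a circle (Proposition 6.2).

**The Number of Points.** In two large classes, $n$ depends only on the dimension.

**Theorem 4.1.** *Let $M$ be a closed manifold of dimension $d\ge2$.*

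1. *For a $C^\infty$-open and dense set of Riemannian metrics, every $mm$-field on $M$ with absolutely continuous measure is $(2d+5)$-determined.*
2. *If $M$ is simply connected, the metric and $\pi\colon M\to\mathbb R^m$ are real analytic, and $\mu$ is normalized volume, then the field is $(d^2+2d+4)$-determined.*

Thus nine points determine a generic surface of any genus. In contrast, for all $d\ge2$ and $n$ there are non-isometric closed $d$-manifolds with the same $\mathcal D^n$ (Theorem 6.1).

**Stability.** Let $\mathcal X$ be a field on a closed Riemannian manifold with normalized volume. Suppose that $\pi$ is a smooth map to $\mathbb R^m$ and $G$ is trivial, or that $\pi$ is arbitrary and the manifold has no nontrivial isometry. Theorem 5.2 gives one $n$ such that
$$n^{-2/p}\,d_{W,p}(\mathcal D^n_{\mathcal X},\mathcal D^n_{\mathcal Y})\ \le\ d_{GW,p}(\mathcal X,\mathcal Y)\ \le\ C\,d_{W,p}(\mathcal D^n_{\mathcal X},\mathcal D^n_{\mathcal Y})$$
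for every $mm$-field $\mathcal Y$ and every $1\le p\le\infty$, with $C=C(\mathcal X,p)$. Up to a constant factor, the limit in [2, Theorem 6.5] for $p=\infty$ is therefore reached at a finite stage, however close $\mathcal Y$ is to $\mathcal X$.

The same comparison holds between curvature sets and the Gromov-Hausdorff distance. For general spaces, no uniform comparison of that kind holds even if all curvature sets are used [19, 25]. For smooth fields with symmetries we prove a Hölder estimate and show that the Lipschitz estimate fails.

### 1.3 Organization

Section 2 reduces finite reconstruction to the existence of a finite configuration that can be placed in $X$ in essentially one way. Section 3 constructs such configurations in Alexandrov spaces, and Section 4 bounds their size. Section 5 proves stability and Section 6 gives the counterexamples. Section 7 lists the remaining questions. Two standard estimates are proved in the Appendix.

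## 2. Reconstruction from Anchors

Throughout, $\|\cdot\|$ is the sup norm. For tuples of equal length, put $|QR|=\max_i|q_ir_i|$. For $P=(p_1,\dots,p_k)$, put
$$\Phi_P(x)=(|p_1x|,\dots,|p_kx|).$$

**Definition 2.1.** A tuple $P$ is *resolving* if $\Phi_P^{-1}(\Phi_P(x))=\{x\}$ for $\mu$-almost every $x$. A tuple $L$ is an *anchor* if it begins with a resolving tuple $P$, and every tuple $L'$ in $X$ with $F(L')=F(L)$ begins with $gP$ for some $g\in G$.

The next proof conditions on seeing an anchor and then computes a second moment. The second step is a familiar device in the theory of finitely forcible graphons [17].

**Proposition 2.2.** *Let $\mathcal X$ be compact, with $\mu$ invariant under $G$. If $\mathcal X$ has an anchor of length $j$, then it is $(j+2)$-determined.*

*Proof.* Let $L$ be the anchor and $P\in X^k$ its resolving part. Choose a Borel map $\tau\colon\mathbb R^k\to X$ such that $\tau(u)$ minimizes $\|\Phi_P(\cdot)-u\|$. By compactness, for almost every $x$ the map $\tau$ is continuous at $\Phi_P(x)$ and takes the value $x$ there.

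From an augmented matrix of size $j+2$ we extract $(u,u',b,r)$. Here $u,u'\in\mathbb R^k$ list the distances from the last two points to the first $k$, $b$ is the value at point $j+1$, and $r$ is the distance between the last two points. Let $E_\epsilon$ be the event that the matrix of the first $j$ points is within $\epsilon$ of $F(L)$. It has positive probability in $\mathcal X$.

On $E_\epsilon$, compactness and the anchor property place the first $k$ points within $o(1)$ of the orbit $GP$, as $\epsilon\to0$. The last two points are independent of the first $j$, and $G$ preserves $\mu$ and $\pi$. The conditional law of $(u,u',b,r)$ therefore converges to the law of
$$\big(\Phi_P(x),\Phi_P(x'),\pi(x),|xx'|\big),\qquad (x,x')\sim\mu^2. \tag{1}$$

Suppose that $\mathcal D^{j+2}_{\mathcal Y_l}\to\mathcal D^{j+2}_{\mathcal X}$, and denote the measure and signal of $\mathcal Y_l$ by $\nu_l$ and $\pi_l$. All but countably many $E_\epsilon$ are continuity sets of $\mathcal D^{j+2}_{\mathcal X}$. A diagonal argument gives $\epsilon_l\to0$ such that the law of $(u,u',b,r)$ in $\mathcal Y_l$, conditioned on $E_{\epsilon_l}$, also converges to that of (1).

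Under this conditioning, let $Q$ be the first $k$ points and $y,y'$ the last two. Then $(y,y')\sim\nu_l^2$ is independent of $Q$. Put $T_Q=\tau\circ\Phi_Q\colon Y_l\to X$. By the continuous mapping theorem,
$$\big(T_Qy,\,T_Qy',\,\pi_l(y),\,|yy'|\big)\longrightarrow\big(x,\,x',\,\pi(x),\,|xx'|\big)$$
in law. In particular,
$$\big|\,|T_Qy\;T_Qy'|-|yy'|\,\big|+d_B\big(\pi(T_Qy),\pi_l(y)\big)\longrightarrow0 \tag{2}$$
in probability. Also, for every $\varphi\in C(X)$ with $\int\varphi\,d\mu=0$,
$$\mathbb E\Big(\int\varphi\circ T_Q\,d\nu_l\Big)^2=\mathbb E\,\varphi(T_Qy)\varphi(T_Qy')\longrightarrow0 .$$

Using a countable dense family of such $\varphi$, we can select deterministic tuples $Q_l$ so that $T_l=T_{Q_l}$ satisfies (2) and $(T_l)_*\nu_l\to\mu$. Fix $m$ and let $(y_1,\dots,y_m)\sim\nu_l^m$. The law of $F(T_ly_1,\dots,T_ly_m)$ converges to $\mathcal D^m_{\mathcal X}$. By (2), the distance from this matrix to $F(y_1,\dots,y_m)$ tends to zero in probability. Hence $\mathcal D^m_{\mathcal Y_l}\to\mathcal D^m_{\mathcal X}$. ∎

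## 3. The Finite Reconstruction Theorem

**Theorem 3.1.** *Let $\mathcal X$ be a compact $mm$-field whose measure is $G$-invariant. Suppose that $X$ is either a finite-dimensional Alexandrov space with $\mu$ absolutely continuous with respect to volume, or a subset of a Euclidean space. Then $\mathcal X$ is $n$-determined for some $n$.*

Compactness shows that every copy of a fine net is close to an image of that net under $G$. An anchor requires exact agreement, so we must exclude copies that miss by an arbitrarily small amount. For this we need first-order control of the distance near one tuple. For $Q,R\in X^k$, put
$$c(Q,R)=(|q_ir_j|)_{i\ne j}.$$

**Definition 3.2.** A tuple $P$ is a *frame* if there is $\kappa>0$ such that, for each $\eta>0$, all $Q,Q',R,R'$ sufficiently close to $P$ satisfy
$$\|c(P,R)-c(P,R')\|\ge\kappa\,|RR'|, \tag{3}$$
$$\|c(Q,R)-c(Q',R)-c(Q,R')+c(Q',R')\|\le\eta\min\{|QQ'|,|RR'|\}. \tag{4}$$

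The proof below composes many small motions of finite sets to produce a global symmetry. The continuation step is modeled on Nagumo's viability argument [22].

**Proposition 3.3.** *In a compact $mm$-field, every resolving frame extends to an anchor.*

*Proof.* Let $P$ be the frame. Fix a closed ball $U\subseteq X^k$ of radius $r>0$ about $P$ on which (3) and (4) hold with $\eta=\kappa/100$. Put $\Psi(R)=c(P,R)-c(P,P)$.

A *partial symmetry* is a map from a finite subset of $X$ into $X$ that preserves distances and $\pi$. Any net of partial symmetries whose domains eventually contain each point has a subnet converging pointwise to an element of $G$. Indeed, $X^X$ is compact, and an isometric self-embedding of a compact metric space is onto.

Suppose that $P$ does not extend to an anchor. Then there is such a net $(f_\alpha)$ with $f_\alpha P\notin GP$ for all $\alpha$. Passing to a subnet and composing with an element of $G$, we may assume that $f_\alpha P\in U$ and $f_\alpha P\to P$. Now replace $f_\alpha$ by $gf_\alpha$, where $g\in G$ minimizes $\|\Psi(gf_\alpha P)\|$ subject to $gf_\alpha P\in U$. Then
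$$\epsilon_\alpha:=\|\Psi(f_\alpha P)\|$$
is positive and tends to zero, and $f_\alpha P\to P$ by (3). An element of $G$ fixing $P$ fixes a dense set, since $P$ is resolving, so it is the identity. After passing to another subnet, we have
$$f_\alpha\to\mathrm{id}\ \text{ pointwise},\qquad \Psi(f_\alpha P)/\epsilon_\alpha\to v,\qquad\|v\|=1 .$$

A partial symmetry moves all tuples near $P$ by nearly the same vector in the coordinates $\Psi$. Precisely, if $f$ is defined on $P$ and $Q$, and $Q,fP,fQ\in U$, then
$$\Psi(fQ)-\Psi(Q)-\Psi(fP)=c(P,fQ)-c(fP,fQ)-c(P,fP)+c(fP,fP).$$
By (4) and (3), this gives
$$\|\Psi(fQ)-\Psi(Q)-\Psi(fP)\|\le\tfrac1{100}\|\Psi(fP)\|. \tag{5}$$

We claim that for each $0<t<\kappa r/2$ there is $g\in G$ with
$$gP\in U,\qquad\|\Psi(gP)-tv\|\le t/10. \tag{6}$$
Fix a finite set $L$ containing the entries of $P$. Consider the pairs $(s,h)$ in which $s\in[0,t]$, $h$ is a partial symmetry with domain $L$, $hP\in U$, and $\|\Psi(hP)-sv\|\le s/10$. They form a compact set containing $(0,\mathrm{id})$. Choose a pair with $s$ maximal and put $Q=hP$. By (3), $|PQ|<r$.

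Suppose that $s<t$. For large $\alpha$, the map $f_\alpha$ is defined on $h(L)$, and
$$f_\alpha Q\in U,\qquad\epsilon_\alpha\le t-s,\qquad\|\Psi(f_\alpha P)-\epsilon_\alpha v\|\le\epsilon_\alpha/20 .$$
By (5), $(s+\epsilon_\alpha,f_\alpha h)$ is another admissible pair, contrary to maximality. So $s=t$. A pointwise limit as $L$ increases proves (6).

Finally, take $\alpha$ large, write $f=f_\alpha$ and $\epsilon=\epsilon_\alpha$, and apply (6) with $t=\epsilon$. Then $\|\Psi(fP)-\Psi(gP)\|\le\epsilon/5$. By (3), $g^{-1}fP$ is within $\epsilon/(5\kappa)$ of $P$, so it lies in $U$. By (4) and (3),
$$\|\Psi(g^{-1}fP)\|=\|c(gP,fP)-c(gP,gP)\|\le\tfrac{101}{100}\|\Psi(fP)-\Psi(gP)\|<\epsilon .$$
This contradicts the minimizing choice of $f$. ∎

Next we find frames in a $d$-dimensional Alexandrov space. We use angle comparison, the first variation formula, non-branching of geodesics and the splitting theorem [4, 5]. We also use three facts from [28]:

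- Almost every point has tangent cone $\mathbb R^d$.
- For each $p$, almost every point is interior to a minimizing geodesic starting at $p$.
- Lipschitz functions are differentiable almost everywhere, in bi-Lipschitz charts.

**Lemma 3.4.** *Let $X$ be a compact $d$-dimensional Alexandrov space, $d\ge1$, with its volume measure.*

1. *For $x\neq x'$, the bisector $\{p:|px|=|px'|\}$ is null.*
2. *Almost every tuple $(p_0,\dots,p_d)$ is a resolving frame, and at each of its points the directions to the others are linearly independent.*

*Proof.* Circles and intervals are immediate, so let $d\ge2$.

(1) At almost every point $p$ of the bisector, the distance functions from $x$ and $x'$ are differentiable with the same differential. The geodesics from $p$ to $x$ and $x'$ then have the same direction and length, which forces $x=x'$.

(2) For almost every tuple, each $p_i$ has tangent cone $\mathbb R^d$, and each geodesic $p_ip_j$ extends as a minimizing geodesic beyond $p_j$. The exponential map at $p_i$ is Lipschitz on its domain, so it sends hyperplanes to null sets. Hence, for almost every tuple, the $d$ directions at each $p_i$ are independent.

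Fix such a tuple. We check (3) and (4) for the column indexed by $p_0$, the other columns being alike. For $i\ge1$, choose $q_i$ beyond $p_0$ on the geodesic from $p_i$. As $x\to p_0$ and $a,a'\to p_i$, comparison gives $\angle axq_i\to\pi$ and $\angle a'xq_i\to\pi$, for all choices of geodesics. The three angles between three directions sum to at most $2\pi$, so $\angle axa'\to0$. By the first variation formula, the functions
$$x\mapsto|ax|-|a'x|\qquad\text{and}\qquad x\mapsto|p_ix|+|q_ix| \tag{7}$$
are $o(1)$-Lipschitz on shrinking neighborhoods of $p_0$. The first of these gives the bound $\eta|RR'|$ in (4). Transposing gives the bound $\eta|QQ'|$.

If (3) fails, there are distinct $x_l,x_l'\to p_0$ with $|p_ix_l|-|p_ix'_l|=o(|x_lx'_l|)$ for all $i\geq 1$. By (7), the same holds for $q_i$. Pass to a limit $Z$ of the tangent cones at $x_l$. It is a nonnegatively curved cone of dimension at most $d$. Let $\xi_i^+,\xi_i^-,\zeta$ be limits of the directions to $p_i,q_i,x'_l$. By comparison, $\angle(\zeta,\xi_i^\pm)\ge\pi/2$.

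Each pair $\xi_i^\pm$ spans a line. So these vectors lie in the Euclidean factor of $Z$, and $\xi_i^-=-\xi_i^+$. By lower semicontinuity, the angles $\angle(\xi_i^+,\xi_j^\pm)$ are at least the corresponding angles at $p_0$. In both spaces the two angles sum to $\pi$, so equality holds. Thus the $\xi_i^+$ are independent and $Z=\mathbb R^d$. But then the unit vector $\zeta$ is orthogonal to a basis, which is impossible. This proves (3).

It remains to show that almost every tuple is resolving. Let $\Phi=\Phi_{(p_1,\dots,p_d)}$. By Eilenberg's inequality [7, 2.10.25], almost every point of $\mathbb R^d$ has a finite fiber under $\Phi$. By the preceding argument, for almost every $(p_1,\dots,p_d)$ the map $\Phi$ is bi-Lipschitz near almost every $x$. Hence almost every $x$ lies in a finite fiber. By (1), the distance to almost every $p_0$ separates $x$ from the rest of its fiber. Fubini's theorem completes the proof. ∎

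*Proof of Theorem 3.1.* A one-point space is its own anchor. Any other Alexandrov space has a resolving frame by Lemma 3.4. If $X$ is a subset of a Euclidean space, choose in $X$ an affine basis $P$ of its affine hull. Distances to $P$ determine every point of the hull. Condition (3) follows from the inverse function theorem, and (4) from smoothness of the distance off the diagonal. In both cases, Propositions 3.3 and 2.2 apply. ∎

## 4. Bounds in Terms of the Dimension

**Theorem 4.1.** *Let $M$ be a closed manifold of dimension $d\ge2$.*

1. *For a $C^\infty$-open and dense set of Riemannian metrics, every $mm$-field on $M$ with absolutely continuous measure is $(2d+5)$-determined.*
2. *If $M$ is simply connected, the metric and $\pi\colon M\to\mathbb R^m$ are real analytic, and $\mu$ is normalized volume, then the field is $(d^2+2d+4)$-determined.*

Fix a metric with injectivity radius $\iota$ and a smooth map $f\colon M\to\mathbb R^m$, possibly constant. Let $G_f$ be the compact Lie group of isometries preserving $f$, and $\mathfrak g$ its algebra of Killing fields. The *shape* of $L=(p_1,\dots,p_j)$ is
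$$S(L)=\big((|p_ap_b|)_{a<b},\,(f(p_a))_a\big).$$
The map $S$ is smooth near $L$ if the entries are distinct and none lies in the cut locus of another. We call such an $L$ *infinitesimally rigid* if $\ker dS_L=\mathfrak g\cdot L$.

The next lemma shows that two more points turn infinitesimal rigidity into global rigidity, provided that local symmetries are global.

**Lemma 4.2.** *Suppose that every $f$-preserving isometry between connected open subsets of $M$ extends to an element of $G_f$. Let $L_0$ be an infinitesimally rigid $j$-tuple of diameter less than $\iota$, with $j>d$. Assume that $G_f$ acts freely on $S^{-1}(N)$ for some neighborhood $N$ of $S(L_0)$.*

*Then there are an infinitesimally rigid resolving tuple $L$ near $L_0$ and points $x,y$ such that every tuple with the shape of $(L,x,y)$ begins with an element of $G_fL$.*

*Proof.* Shrink $N$ so that all pairwise distances in tuples from $S^{-1}(N)$ lie in $(0,\iota)$. On this set $S$ is smooth and has rank at most $r=jd-\dim G_f$. Near $L_0$ it is a submersion onto an $r$-dimensional submanifold. By Sard's theorem [7, 3.4.3], the points of rank less than $r$ have an image of $r$-dimensional measure zero.

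So, for almost every $L$ near $L_0$, the map $S$ has rank $r$ along the entire fiber through $L$. Each $G_f$-orbit is then open in this compact fiber, and the fiber has finitely many orbits. By Lemma 3.4, we can also require that $L$ be resolving, and that $\Phi=\Phi_{(p_1,\dots,p_d)}$ be a chart on a small ball $U$ whose distances to the entries of $L$ lie in $(0,\iota)$.

Let $L'=(p_a')$ represent an orbit in the fiber other than $G_fL$. The set
$$E=\{(x,y)\in U^2: S(L,x,y)=S(L',x',y')\text{ for some }x',y'\}$$
is closed in $U^2$. It suffices to show that $E$ has empty interior, since we can then choose $(x,y)$ outside all of these finitely many sets.

Suppose that $E\supseteq U_1\times U_2$, with $U_1,U_2$ disjoint balls. The map $\Phi'=\Phi_{(p'_1,\dots,p'_d)}$ is smooth and proper over $\Phi(U)$. By Sard's theorem we may shrink the balls so that $\Phi'$ has finitely many smooth inverse branches over $\Phi(U_1)$ and $\Phi(U_2)$, accounting for all preimages. Each pair of branches supplies $(x',y')$ on a closed subset of $U_1\times U_2$, and one of these subsets has an interior point. Shrinking again, we obtain diffeomorphisms $\phi_1,\phi_2$ from $U_1,U_2$ onto open sets such that
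$$S(L,x,y)=S(L',\phi_1x,\phi_2y)\qquad\text{on }U_1\times U_2 .$$

Differentiate $|\phi_1x\;\phi_2y|=|xy|$ in $x$. As $y$ varies, the covectors $d_x|xy|$ fill an open subset of the unit cosphere, and the inverse transpose of $d\phi_1$ sends them to unit covectors. Two quadratic forms that agree on an open cone are equal, so $\phi_1$ is a Riemannian isometry. It preserves $f$ and hence extends to some $g\in G_f$. Now $p_a$ and $g^{-1}p'_a$ are equidistant from every point of $U_1$. Lemma 3.4(1) gives $L'=gL$, a contradiction. ∎

*Proof of Theorem 4.1.* (1) Take $f$ constant and $j=2d+1$, so that $jd=\binom j2$. We first show that a dense set of metrics admits a $j$-tuple of diameter less than $\iota$ at which $dS$ is invertible.

Choose a tuple of small diameter whose connecting geodesics do not overlap. Let $u_{ab}$ be the unit direction at $p_a$ toward $p_b$. The kernel of $dS$ consists of the solutions of
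$$\langle u_{ab},v_a\rangle+\langle u_{ba},v_b\rangle=0\qquad(a<b).$$
The determinant of this system is an analytic function of the $u_{ab}$, on a connected product of spheres. It is not identically zero. To see this, index the points by $\mathbb Z/j$, fix orthonormal bases, and set $u_{a,a\pm i}=e_i$ for $1\le i\le d$. The system becomes $v_a^i+v_{a+i}^i=0$, which has only the zero solution because $j$ is odd. So the determinant is nonzero on a dense set.

The directions can be varied independently by changing the metric. Choose a subarc of the geodesic $\gamma$ from $p_a$ to $p_b$ that meets no other connecting geodesic. Multiply the metric by $e^{2t\varphi}$, where $\varphi$ vanishes on $\gamma$ and is supported near this subarc. The variation field $J$ of $\gamma$ is the unique solution, vanishing at both ends, of
$$J''+R(J,\dot\gamma)\dot\gamma=\nabla\varphi .$$
The normal gradient of $\varphi$ along the subarc is arbitrary. Hence every normal field that vanishes at the ends and is Jacobi outside a compact part of the subarc arises in this way. Its derivatives at the two ends are arbitrary normal vectors. The map from perturbations to directions is therefore a submersion, and arbitrarily small perturbations make $dS$ invertible.

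This property is open in the metric. By a lemma of Sunada [31], a residual set of metrics on a closed manifold of dimension at least two admits no isometry between open sets other than the identity. So Lemma 4.2 applies, with trivial group, to a dense set of metrics. These have the following property:

> There is a tuple $(L,x,y)$ of length $2d+3$, with $\operatorname{diam}L<\iota$ and $dS_L$ invertible, such that every tuple of the same shape begins with $L$.

The property persists under small changes of the metric and of $L$. Indeed, by compactness a tuple of the same shape must still begin near $L$, and $S$ stays injective on a fixed neighborhood of $L$. Thus the property holds on an open dense set of metrics, and by Lemma 3.4 we may take $L$ resolving. Every isometry then fixes $L$ and so is the identity. The tuple $(L,x,y)$ is an anchor for any signal and any absolutely continuous measure. Proposition 2.2 gives $n=2d+5$.

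(2) Take $f=\pi$. On a complete simply connected analytic manifold, isometries between connected open sets extend globally [14, Ch. VI, §6], and so do Killing fields on connected open sets [23]. If they preserve $f$ locally, they preserve it globally by analytic continuation. It remains to construct a tuple $L_0$ for Lemma 4.2.

Let $p_1,\dots,p_d,u$ be the vertices of a very small, nearly regular simplex. In any $(d+1)$-tuple with nearly these distances, the directions from each point to the others are independent. In particular, only the identity isometry fixes such a tuple. Let $U$ be a small ball about $u$.

Let $W$ be the space of velocities $(v_1,\dots,v_d)$ at $p_1,\dots,p_d$ that keep their mutual distances stationary. These $\binom d2$ conditions are independent, so $\dim W=d(d+1)/2$. For $v\in W$ there is a unique smooth vector field $V_v$ on $U$ that keeps all distances $|p_ix|$ stationary.

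Consider the following linear functionals of $v$: the components of $df(V_v(x))$, and the derivatives of $|xy|$ along $V_v$, for distinct $x,y\in U$. If all of them vanish, $V_v$ is the restriction of some $K\in\mathfrak g$. In that case $v_i-K(p_i)$ is orthogonal to every direction from $p_i$ to $U$, so $v_i=K(p_i)$.

Choose from these functionals a basis of their span. It involves at most $d(d+1)$ points of $U$, which we may perturb to be distinct. Add points of $U$ until there are exactly $d(d+1)$. Together with $p_1,\dots,p_d$ they form an infinitesimally rigid tuple of length $d^2+2d$. The simplex ensures the freeness hypothesis. Lemma 4.2 gives an anchor of length $d^2+2d+2$, and Proposition 2.2 finishes the proof. ∎

## 5. Gromov-Wasserstein Through Finite Distance Matrices

The *$p$-cost* of a coupling $\gamma$ between two $mm$-fields is
$$\max\Big\{\tfrac12\big\|\,|xx'|-|yy'|\,\big\|_{L^p(\gamma\otimes\gamma)},\ \big\|d_B(\pi_X(x),\pi_Y(y))\big\|_{L^p(\gamma)}\Big\},$$
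and $d_{GW,p}$ is the infimum of these costs. Using correspondences and suprema instead gives $d_{GH}$ [2, Definition 5.1 and Theorem 2.10]. Wasserstein and Hausdorff distances on spaces of matrices are taken with respect to $\rho$.

**Definition 5.1.** An $mm$-field on a closed Riemannian manifold $M$ is *regular* if:

- $\mu$ is $G$-invariant and has a density bounded above and away from zero;
- there is a Lipschitz map $\beta\colon B\to\mathbb R^m$ such that $f=\beta\circ\pi$ is smooth and $G_f=G$.

The second condition holds for smooth $\mathbb R^m$-valued signals. It holds for all signals if $M$ has no nontrivial isometry.

**Theorem 5.2.** *Let $\mathcal X$ be a regular field on a $d$-manifold. There are $n$ and constants $C,C_p$, depending on $\mathcal X$, with the following properties. For an arbitrary $mm$-field $\mathcal Y$, write $\delta_p=d_{W,p}(\mathcal D^n_{\mathcal X},\mathcal D^n_{\mathcal Y})$.*

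1. *$d_{GW,1}(\mathcal X,\mathcal Y)\le C\big(\delta_1+\delta_1^{1/(d+3)}\big)$.*
2. *If $G$ is trivial, then for $1\le p\le\infty$,*
$$n^{-2/p}\,\delta_p\le d_{GW,p}(\mathcal X,\mathcal Y)\le C_p\,\delta_p ,$$
*and for every compact field $\mathcal Y$,*
$$d_H(\mathcal K^n_{\mathcal X},\mathcal K^n_{\mathcal Y})\le d_{GH}(\mathcal X,\mathcal Y)\le C\,d_H(\mathcal K^n_{\mathcal X},\mathcal K^n_{\mathcal Y}).$$
3. *If $G$ is nontrivial, the exponent $1/(d+3)$ in (1) cannot be replaced by any number greater than $1/2$, whatever the value of $n$.*

The proof rests on a rule that locates a point of $M$ from an inexact augmented matrix.

**Lemma 5.3.** *For a regular field there are a tuple $L\in M^j$, a constant $C$, and*

- *a Lipschitz function $w$ from augmented matrices of size $j$ to $[0,1]$, with $w(F(L))=1$,*
- *a Borel map $\tau$ from augmented matrices of size $j+1$ to $M$,*
- *a Borel map $P\mapsto g_P$ from $M^j$ to $G$,*

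*with the following property. Let $Q$ be a $j$-tuple in any field $\mathcal Y$, with $w(F(Q))>0$, and put $T_Qy=\tau(F(Q,y))$. Then, for all $y\in Y$, $P\in M^j$ and $x\in M$,*
$$|T_Qy\;\,g_Px|\le C\,\rho\big(F(Q,y),F(P,x)\big). \tag{8}$$

*Proof.* Choose a dense sequence of distinct points $z_i$, none in the cut locus of another. Let $W_k$ be the kernel of $dS$ at $(z_1,\dots,z_k)$. Choose $k_0$ so that the first $k_0$ points are $\epsilon$-dense, with $\epsilon$ as in Proposition A.1. By that proposition, the restriction maps $W_{k+1}\to W_k$ are injective for $k\ge k_0$. They are therefore bijective from some $k\ge k_0$ onward. Fix such a $k$ and put $L_1=(z_1,\dots,z_k)$.

We show that $L_1$ is infinitesimally rigid. An element of $W_k$ extends to velocities $v_i$ at all the $z_i$. Near any $z\in M$, distances to $d$ of the first $k_0$ points form a smooth chart. Requiring these distances to be stationary defines a smooth vector field near $z$ that equals $v_i$ at each nearby $z_i$. By density, these local fields agree on overlaps. By continuity, the resulting global field keeps $f$ and all distances in $(0,\iota)$ stationary. So it belongs to $\mathfrak g$.

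Take a small submanifold $\Sigma\subset M^k$ through $L_1$ whose tangent space there is complementary to $\mathfrak g\cdot L_1$. Then $G\Sigma$ contains a neighborhood of $GL_1$, and $S|_\Sigma$ is an embedding. Let $\Lambda$ be a smooth left inverse of $S|_\Sigma$, defined on a Euclidean neighborhood of $S(L_1)$.

In particular, $GL_1$ is open in the fiber of $S$ through $L_1$. For $j\ge k$, consider the initial $k$-tuples of all tuples with the shape of $(z_1,\dots,z_j)$. They form decreasing compact subsets of this fiber, with intersection $GL_1$. So one of these sets equals $GL_1$. Let $L=(z_1,\dots,z_j)$ for that $j$.

Write $P_1$ for the first $k$ entries of a tuple $P$. By compactness, there is $r>0$ with two properties:

- On the $2r$-ball about $S(L_1)$, the map $\Lambda$ is Lipschitz and its values are $\epsilon$-dense tuples.
- If $P\in M^j$ and $\|S(P)-S(L)\|<2r$, then $\Lambda(S(P_1))=g_PP_1$ for some $g_P\in G$.

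The element $g_P$ is unique by Proposition A.1, and so depends continuously on $P$. For all other $P$, put $g_P=\mathrm{id}$.

Through $\beta$, the shape is a Lipschitz function of the augmented matrix, so it is defined for tuples in any field. Set
$$w(F(Q))=\max\{0,\,1-\|S(Q)-S(L)\|/r\}.$$
When this is positive, let $R=\Lambda(S(Q_1))$ and let $T_Qy$ be a Borel choice of a point minimizing $\|\Phi_R(\cdot)-\Phi_{Q_1}(y)\|$. Elsewhere let $\tau$ be constant.

If $\|S(P)-S(Q)\|\ge r$, then (8) holds because $M$ is bounded. Otherwise,
$$\|\Phi_R(g_Px)-\Phi_{Q_1}(y)\|\le|R\;\,g_PP_1|+\|\Phi_{P_1}(x)-\Phi_{Q_1}(y)\|\le C\rho\big(F(Q,y),F(P,x)\big).$$
The minimizer $T_Qy$ satisfies the same bound, and Proposition A.1 gives (8). ∎

*Proof of Theorem 5.2.* Take $n=2j+2$, and let $\nu$ be the measure of $\mathcal Y$. Constants may change from line to line.

The lower bounds in (2) follow by taking $n$ independent pairs from a coupling, or $n$ pairs from a correspondence, because $\rho$ is a maximum of at most $n^2$ terms. For the upper bounds we may assume that $\delta=\delta_p$ is small, since the product coupling has $p$-cost at most $\operatorname{diam}M+\delta$.

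Lift an optimal coupling of the matrix laws to random tuples
$$(P,x,P',x')\sim\mu^n,\qquad(Q,y,Q',y')\sim\nu^n .$$
The distance $\rho$ between their matrices satisfies $\|\rho\|_{L^p}=\delta$. Write $\omega=w(F(Q))$ and $\bar\omega=w(F(P))$. Then $|\omega-\bar\omega|\le C\rho$ and $\mathbb E\bar\omega>0$, so $\mathbb E\omega$ is bounded away from zero. Let $\lambda$ be the law of $Q$ reweighted by $\omega/\mathbb E\omega$.

We will use the following consequence of gluing couplings. If a measure $\mu'$ on $M$ has a coupling with $\nu$ of $p$-cost $c$, then
$$d_{GW,p}(\mathcal X,\mathcal Y)\le c+d_{W,p}(\mu,\mu'). \tag{9}$$

(1) Here $p=1$. Put $\nu_Q=(T_Q)_*\nu$. Apply (8) to $y$ and $y'$ with the same $P$ and $Q$. It shows that the graph of $T_Q$ couples $\nu_Q$ to $\nu$ with a cost whose $\lambda$-average is at most $C\delta$.

For small $s$, choose a partition of unity on $M$ by $O(s^{-d})$ functions $\varphi_a$ that are $C/s$-Lipschitz, with supports of diameter at most $s$ and bounded overlap. Put $m_a=\int\varphi_a\,d\mu$ and
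$$K(z,z')=\sum_a(\varphi_a(z)-m_a)(\varphi_a(z')-m_a).$$
This kernel is bounded by $C$ and is $C/s$-Lipschitz. Invariance of $\mu$ gives $\mathbb E[\bar\omega K(g_Px,g_Px')]=0$. By (8),
$$\int\sum_a\Big(\int\varphi_a\,d\nu_Q-m_a\Big)^2d\lambda(Q)=\frac{\mathbb E[\omega K(T_Qy,T_Qy')]}{\mathbb E\omega}\le\frac{C\delta}{s}.$$
We also have $d_{W,1}(\mu,\nu_Q)\le2s+C\sum_a|\int\varphi_a\,d\nu_Q-m_a|$. The Cauchy-Schwarz inequality now gives
$$\int d_{W,1}(\mu,\nu_Q)\,d\lambda(Q)\le C\big(s+s^{-(d+1)/2}\delta^{1/2}\big).$$
Take $s=\delta^{1/(d+3)}$, or let $s\to0$ if $\delta=0$, and average (9) over $Q$.

(2) Now every $g_P$ is the identity. Let $\gamma$ be the law of $(T_Qy,y)$ under $\lambda\otimes\nu$, and let $\mu'$ be its first marginal. Two independent samples from $\gamma$ are obtained from $(Q,y,Q',y')$ by reweighting with the bounded density $w(F(Q))\,w(F(Q'))/(\mathbb E\omega)^2$. Where this density is positive, (8) puts $T_Qy$ and $T_{Q'}y'$ within $C\rho$ of $x$ and $x'$. So $\gamma$ has $p$-cost at most $C\delta$.

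By (8) again, $d_{W,p}(\mu',h\mu)\le C\delta$, where $h(x)=\mathbb E[\omega\mid x]/\mathbb E\omega$. Since $\bar\omega$ is independent of $x$,
$$h(x)-1=\frac{\mathbb E[\omega-\bar\omega\mid x]-\mathbb E[\omega-\bar\omega]}{\mathbb E\omega}.$$
Thus $\|h-1\|_{L^p(\mu)}\le C\delta$. Proposition A.2 and (9) give the Gromov-Wasserstein bound.

For the Gromov-Hausdorff bound, let $\delta=d_H(\mathcal K^n_{\mathcal X},\mathcal K^n_{\mathcal Y})$. The full correspondence again handles large $\delta$. Say that two tuples *match* if their matrices are within $\delta$. For small $\delta$, any tuple matching $L$ has positive weight $w$. Fix such a tuple $Q$ in $Y$.

Every $(Q,y,y')$ matches some $(P,x,x')$ in $M$. By (8), $T_Q$ changes distances and signal values by at most $C\delta$. To see that its image is $C\delta$-dense, let $x\in M$. Choose $(Q',y)$ matching $(L,x)$, and then $(P,P',z)$ matching $(Q,Q',y)$. By (8), consecutive points in the list $T_Qy,\ z,\ T_{Q'}y,\ x$ are within $C\delta$. Hence $d_{GH}\le C\delta$.

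(3) Choose $g\in G$ and a smooth $\psi$ with $\varphi=\psi-\psi\circ g\ne0$. For small $t>0$, let $\mathcal Y_t$ be $\mathcal X$ with the measure $\nu_t=(1+t\varphi)\mu$. The density of $\nu_t^n$ is $1+t\sum_i\varphi(x_i)+O(t^2)$. Its linear term pushes forward to zero under the $G$-invariant map $F$. Hence $\delta_1=O(t^2)$ for each $n$.

On the other hand, let a coupling of $\mu$ and $\nu_t$ have 1-cost $c$. Draw $j+1$ independent pairs from it to form $(P,x)$ and $(Q,y)$, so that $\mathbb E\rho\le Cc$. The event $w(F(Q))>0$ has probability bounded away from zero. On it, (8) gives first $T_Qy=g_Qy$, and then $|g_Qy\;g_Px|\le C\rho$. Given $P$ and $Q$, the expectation of this distance is at least $d_{W,1}(\nu_t,\mu)$, by invariance of $\mu$. Testing against $\varphi$ shows that $d_{W,1}(\nu_t,\mu)\ge t/C$. Therefore $d_{GW,1}(\mathcal X,\mathcal Y_t)\ge t/C$. ∎

## 6. Obstructions to Finite Reconstruction

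The first example adapts the parity construction of Cai, Fürer and Immerman [6] to Riemannian coverings.

**Theorem 6.1.** *For all $d\ge2$ and $n\ge1$, there are non-isometric closed Riemannian $d$-manifolds with the same $\mathcal D^n$ for normalized volume. If $d\ge4$, they can be taken simply connected.*

*Proof.* Let $A=\{\pm1\}^n$, with coordinate characters $\chi_1,\dots,\chi_n$ and their product $\chi_0$. Choose a closed $d$-manifold $M$ with a connected regular cover $\widetilde M$ whose deck group is $A$. For $d\ge4$, choose $M$ with fundamental group $A$.

Take disjoint closed balls $D_0,\dots,D_n\subset M$ and a metric $g^+$ for which each $D_i$ has a boundary collar isometric to $S^{d-1}\times[0,2]$. Call the rest of $D_i$ its *core*. Let $g^-=g^++h$, where $h$ is positive semidefinite, supported in the cores, and nonzero in each. Arrange that the scalar curvature at some point $z$ outside the balls exceeds all of its values on the balls, for both metrics.

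By Sunada's lemma, we may perturb $g^+$ slightly, keeping $h$ fixed, so that it has no nontrivial local isometry. Crossing a collar twice still costs more than the intrinsic diameter of its boundary.

Label the lifts of $D_i$ as $a\widetilde D_i$, $a\in A$. Let $X$ be $\widetilde M$ with the metric $g^{\chi_i(a)}$ on $a\widetilde D_i$ and the common metric elsewhere. Define $X'$ in the same way, but reverse the signs for $i=0$. The total volumes agree. In either space, a minimizing geodesic meets a core only if the surrounding ball contains one of its endpoints.

For an $n$-tuple, let $I$ be the set of indices $i$ such that some entry lies over $D_i$. It is a proper subset of $\{0,\dots,n\}$. So there is $b_I\in A$ with $\chi_i(b_I)=1$ for $i\in I\setminus\{0\}$, and with $\chi_0(b_I)=-1$ if $0\in I$. The map $b_I\colon X\to X'$ preserves the metric tensor outside the cores with indices not in $I$. It therefore gives a bijection between the tuples with index set $I$ that preserves both measure and distance matrices. Summing over $I$ shows that the two laws agree.

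Suppose that $X$ and $X'$ are isometric. An isometry sends a lift of $z$ to a point outside the balls, and near that lift it descends to a local isometry of $(M,g^+)$. So it agrees there with a deck transformation $b$. It then agrees with $b$ on the whole complement of the balls, which is connected. Hence it sends $a\widetilde D_i$ onto $ba\widetilde D_i$. Comparing volumes gives $\chi_i(b)=1$ for $i\ge1$ and $\chi_0(b)=-1$, which is impossible. ∎

The second example shows that invariance of $\mu$ is needed in Theorem 3.1. It uses sparse Fourier support, a known source of ambiguity for higher-order correlations (cf. [12]).

**Proposition 6.2.** *The circle $\mathbb R/2\pi\mathbb Z$ with the analytic density*
$$\frac1{2\pi}\Big(1+\sum_{k\ge1}e^{-k!}\cos(k!\,\theta)\Big)$$
*is not $n$-determined for any $n$.*

*Proof.* Call this measure $\mu$. Given $n$, obtain $\nu$ by reversing the sign of the term $k=n+1$. An isometry carrying $\mu$ to $\nu$ preserves the first Fourier coefficient, so it is $\theta\mapsto\pm\theta$. These maps fix $\mu$, so the two spaces are not isomorphic.

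Average $\mu^n$ over simultaneous rotations. The Fourier coefficient of the result at $(\xi_1,\dots,\xi_n)$ is $\prod_i\hat\mu(\xi_i)$ if $\sum_i\xi_i=0$, and zero otherwise. In any integer relation $\sum_km_k\,k!=0$ with $\sum_k|m_k|\le n$, considering the largest index shows that $m_k=0$ for $k\ge n$. So the frequencies $\pm(n+1)!$ occur an even number of times in each nonzero product. The averages of $\mu^n$ and $\nu^n$ therefore agree, and so do their distance matrix laws. ∎

## 7. Summary and Discussion

For every field on a closed Riemannian manifold or compact finite-dimensional Alexandrov space with normalized volume, the infinite sequence of invariants in Gromov's theorem can be replaced by one of its terms. For generic Riemannian metrics, a number of points linear in the dimension suffices. At a regular field without symmetry, one finite term controls every Gromov-Wasserstein distance up to a constant factor, and one curvature set does the same for the Gromov-Hausdorff distance.

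The number $n$ in Theorems 3.1 and 5.2 and the constants in Theorem 5.2 depend on the field, and our proofs do not estimate them. We have not shown that $2d+5$ or the exponent $1/(d+3)$ is optimal. We also do not know whether bounds on dimension, curvature, diameter and volume yield a uniform $n$, or whether Theorem 3.1 extends to limits of manifolds with Ricci curvature bounded below.

## A. Appendix

Let $M$ be a closed Riemannian manifold with injectivity radius $\iota$. A tuple is *$\epsilon$-dense* if the open $\epsilon$-balls about its entries cover $M$. The first estimate is a weak form of the theorem in [13].

**Proposition A.1.** *There is $\epsilon>0$ such that every $\epsilon$-dense tuple $Q$ satisfies*
$$|xx'|\le2\|\Phi_Q(x)-\Phi_Q(x')\|\qquad\text{for all }x,x'\in M.$$
*Moreover, at each $x$, the gradients of the distances to those entries $q$ with $0<|qx|<\iota$ span $T_xM$.*

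*Proof.* Put $s=\iota/2$. Let $\gamma$ be any unit-speed geodesic from $x$, and let $q$ be an entry within $\epsilon$ of $\gamma(s)$. If $q=\gamma(s)$, the derivative of $|q\,\gamma(t)|$ on $[0,s/2]$ is $-1$. By uniform continuity it is at most $-1/2$ once $\epsilon\le s/8$ is small enough, independently of $\gamma$. This proves the spanning statement, and the inequality for $|xx'|\le s/2$. For larger distances, use an entry within $\epsilon$ of $x$. ∎

The second estimate is also known in various forms [15, 16, 30]. The proof uses Moser's interpolation [21].

**Proposition A.2.** *Let $\mu$ have a density bounded above and away from zero. For $1\le p\le\infty$ and every probability measure $h\mu$,*
$$d_{W,p}(\mu,h\mu)\le C_p\|h-1\|_{L^p(\mu)}.$$

*Proof.* The gradient of the Green kernel of $M$ is integrable in each variable, uniformly in the other. Hence there is a vector field $Z$ with $\operatorname{div}(Z\mu)=(1-h)\mu$ and $\|Z\|_{L^p(\mu)}\le C\|h-1\|_{L^p(\mu)}$.

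The measures $\mu_t=(1-t+th)\mu$ solve the continuity equation with velocity $Z/(1-t+th)$. For $p<\infty$, its norm in $L^p(\mu_t)$ is at most $(1-t)^{1/p-1}\|Z\|_{L^p(\mu)}$. The integral of this norm bounds the Wasserstein distance in Euclidean space [1, Theorem 8.3.1]; for $p=1$ this follows directly from duality. Embed $M$ isometrically [24], so that chordal and intrinsic distances are comparable. We obtain $d_{W,p}\le Cp\|Z\|_{L^p(\mu)}$.

For $p=\infty$, we may assume that $\|h-1\|_\infty\le1/2$, because $M$ is bounded. The velocity is then at most $2\|Z\|_\infty$. So $d_{W,q}\le C\|Z\|_\infty$ uniformly in finite $q$, and we let $q\to\infty$. ∎
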